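\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\kac}{k^{\mathrm{ac}}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\bA}{\mathbb{A}}
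\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\modg}{\ \mathrm{mod}_{>}\,}
\newcommand{\modge}{\ \mathrm{mod}_{\geq}\,}

\begin{document}

\title{Affinoids in local shtuka spaces and\\ wild simple supercuspidal representations}
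\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ be divisible by the residue characteristic $p$.
In every basic local Shimura variety of an inner form of $\GL_n$,
we construct affinoids with good reduction which carry the whole
simple supercuspidal part of the cohomology.
Their reductions are Artin--Schreier varieties given by Newton polynomials
and quadratic forms. They realize the local Jacquet--Langlands correspondence
and the exterior powers of the Langlands parameters.
If the local field has characteristic $p$ and $n$ is a power of $p$,
we obtain such a realization for every non-central cocharacter,
in the intersection cohomology of Artin--Schreier coverings
of open subsets of affine Schubert varieties.
\end{abstract}

\section*{Introduction}
Fix a non-archimedean local field $K$, whose residue field $k$ has $q=p^f$ elements,
and a prime $\ell\neq p$.
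An inner form $G$ of $\GL_n(K)$ and a dominant cocharacter $\mu$ of $\GL_n$
determine a tower $\{\cM_U\}$ of moduli spaces of basic local shtukas,
indexed by the compact open subgroups $U\subset G$.
The group $G\times J\times W_K$ acts on the tower,
where $J$ is a second inner form and $W_K$ is the Weil group.
For $\mu=(1^d,0^{n-d})$, the $\cM_U$ are smooth rigid spaces of dimension $d(n-d)$,
called basic local Shimura varieties.
The Lubin--Tate tower and the Drinfeld tower are two instances with $d=1$.
For irreducible Langlands parameters, the cohomology of the tower is known.
It gives the local Jacquet--Langlands correspondence (LJLC) between $G$ and $J$,
and the composite of the local Langlands correspondence (LLC) with
the representation $r_\mu$ of highest weight $\mu$
(\cite{Boy}, \cite{HT}, \cite{FS}, \cite{ALB}).
This description does not tell which part of the space produces a given representation.

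For the Lubin--Tate tower, such parts have been found in several cases.
Yoshida \cite{Yos} treats depth zero, and
Boyarchenko--Weinstein \cite{BW} treat a class of positive depth attached to the unramified torus.
Imai--Tsushima \cite{IT1} and Tokimoto \cite{Tok} treat totally tamely ramified classes,
and Onishi \cite{Oni} a partially ramified one.
Takaya \cite{Tak1}, \cite{Tak2} constructs affinoids with good reduction
in general local Shimura varieties, around unramified CM points.
The wild case was opened by Imai--Tsushima \cite{IT2}.
For $p\mid n$, they find affinoids in the Lubin--Tate perfectoid space
whose reductions realize the LLC and the LJLC for the simple supercuspidal representations,
that is, those of Swan conductor one.
In this paper we extend their theorem to all inner forms and all minuscule cocharacters.
If $K$ has characteristic $p$ and $n$ is a power of $p$, we extend it to all non-central cocharacters.

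To state the results, write $n=Nn'$ with $N=p^e>1$ and $p\nmid n'$.
Let $S_\delta(y_1,\dots,y_\delta)$ be the Newton polynomial which expresses
$t_1^{N+1}+\dots+t_\delta^{N+1}$ in the elementary symmetric functions $y_i$
of $t_1,\dots,t_\delta$.

\begin{thmA}
Let $G$ be any inner form of $\GL_n(K)$, let $\mu=(1^d,0^{n-d})$ with $0<d<n$,
and put $m=\gcd(e,f)$.
To each $r\in\mu_{q-1}(K)$ one can attach a level $U_r$, an affinoid $\cX_r\subset\cM_{U_r}$
and a smooth formal model $\fX_r$ of it with the following properties.
\begin{itemize}
\item
The special fiber $\ol{\fX}_r$ is the disjoint union,
over the families of integers $(d_\zeta)_{\zeta\in\mu_{n'}}$
with $0\leq d_\zeta\leq N$ and $\sum d_\zeta=d$,
of $q-1$ copies of the variety
\[
 z^{p^m}-z=\sum_{\zeta}S_{\delta_\zeta}(y_{\zeta,1},\dots,y_{\zeta,\delta_\zeta})+Q
 \quad\text{in }\bA^{d(n-d)+1}_{\kac}.
\]
Here $\delta_\zeta=\min(d_\zeta,N-d_\zeta)$,
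and $Q$ is a non-degenerate quadratic form in the remaining variables.
\item
The stabilizer $H_r\subset G\times J\times W_K$ of $\cX_r$ acts on $\ol{\fX}_r$.
\item
The representations $\cInd_{H_r}^{G\times J\times W_K}H^{d(n-d)}_{\mathrm c}(\ol{\fX}_r,\Ql)$
realize the LJLC and the $d$-th exterior power of the LLC
for all simple supercuspidal representations of $G$.
Their direct sum over $r\in\mu_{q-1}(K)/\mu_{p^m-1}(K)^n$
maps isomorphically onto the simple supercuspidal part of the cohomology of the tower.
\end{itemize}
\end{thmA}

For $d=1$, the varieties are those of \cite{IT2}.
Corollary \ref{cor:twist} gives the version at infinite level and for character twists,
which is the form of the theorem in \cite{IT2}.

For a general $\mu$, the spaces $\cM_U$ are rigid spaces if $K$ has characteristic $p$,
but they are singular. Their dimension is $D=\sum_i(n+1-2i)\mu_i$.

\begin{thmB}
Assume that $K$ has characteristic $p$ and $n=p^e$.
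Let $G$ be any inner form of $\GL_n(K)$ and $\mu$ any non-central dominant cocharacter.
To each $r\in\mu_{q-1}(K)$ one can attach a level $U_r$, an affinoid $\cX_r\subset\cM_{U_r}$
and a formal model $\fX_r$ of it with the following properties.
\begin{itemize}
\item
The special fiber $\ol{\fX}_r$ consists of $q-1$ copies of the covering $z^p-z=F$
of an affine open subset $\Omega_\mu$ of the affine Schubert variety of $\mu$,
where $F$ is the polynomial \eqref{eq:F}.
\item
An explicit open subgroup $H_r\subset G\times J\times W_K$ stabilizes $\cX_r$ and acts on $\ol{\fX}_r$.
\item
The compact inductions from $H_r$ of the images of
$\IH^D_{\mathrm c}(\ol{\fX}_r,\Ql)\to\IH^D(\ol{\fX}_r,\Ql)$
realize the LJLC and the composite of the LLC with $r_\mu$
for all simple supercuspidal representations of $G$.
Their direct sum is the simple supercuspidal part of the intersection cohomology of the tower.
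\end{itemize}
\end{thmB}

The precise statements are Theorems \ref{thm:redA}, \ref{thm:redB} and \ref{thm:real}.
We do not treat non-minuscule $\mu$ when $K$ has characteristic zero or $n'>1$.
Also, we identify the action of $W_K$ by means of the known cohomology of the tower,
whereas \cite{IT2} computes it directly.

The construction starts from the observation that a modification of vector bundles
in a suitable open set is approximated by a periodic difference operator of order $d$.
Over this open set, the relevant level structure is governed by an equation
$z^q-z=\Phi/\varpi^{1/n}$.
The function $\Phi$ is familiar from other subjects.
It is the phase of the Kloosterman sheaves of Heinloth--Ng\^o--Yun \cite{HNY},
and for minuscule $\mu$ it is the superpotential of Marsh--Rietsch \cite{MR},
on the space of operators that Krichever \cite{Kri} calls superperiodic.
Over the complex numbers, its critical points are the $\binom nd$ fixed points
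of the cyclic shift on the Grassmannian (see Karp \cite{Kar}).
When $p\mid n$, they collide into degenerate critical points of corank $\sum\delta_\zeta$.
A trace identity (Lemma \ref{lem:crit}) reduces these singularities
to symmetric powers of a singularity in one variable,
to which we apply the displacement of the center found in \cite{IT2}.
Newton polynomials occur in a similar way in Gepner's potentials \cite{Gep}.
For Theorem B, we degenerate difference operators to differential operators with divided powers.
The result resembles the Airy sheaves of Jakob--Kamgarpour--Yi \cite{JKY}.
The use of the map $H_{\mathrm c}\to H$ to compare a reduction with the tower
is due to Mieda \cite{Mie}.

Section \ref{sec:sht} recalls the moduli spaces and introduces coordinates.
Section \ref{sec:eq} establishes the Artin--Schreier equation.
The affinoids and their reductions are given in Section \ref{sec:red},
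and the group action in Section \ref{sec:act}.
Section \ref{sec:AS} studies the cohomology of the reductions,
and Section \ref{sec:real} relates it to the LLC and the LJLC.

\subsection*{Notation}
Let $\bfC$ be a completed algebraic closure of $K$,
with maximal ideal $\fm\subset\cO_\bfC$ and residue field $\kac$.
Let $\breve K\subset\bfC$ be the completed maximal unramified extension.
We normalize valuations by $v(\varpi)=n$ for a uniformizer $\varpi$ of $K$.
In particular $v(p)\geq2$.
The valuation of a matrix or a Laurent series is the minimum of those of its coefficients.
As in \cite{IT2}, $x\equiv y\modg c$ means $v(x-y)>c$, and similarly for $\geq$.
A bar denotes reduction.
Roots of unity of order prime to $p$ are identified with their reductions.
We regard a diagonal $n\times n$ matrix $t$ as a function on $\bZ/n\bZ$,
and put $(\tau t)(x)=t(x+1)$.
For a scheme $\cY$ over $\cO_\bfC$, we write $\cY_\eta$
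for the generic fiber of its formal completion.

\section{Local shtuka spaces}\label{sec:sht}
\subsection{Moduli spaces}
We fix a uniformizer $\varpi$.
Objects with an index $r$ are obtained by using $r\varpi$ in its place,
and we omit the index until Section \ref{sec:real}. Put
\[
 \Pi=\begin{pmatrix}0&I_{n-1}\\ \varpi&0\end{pmatrix}.
\]
Then $\Pi^n=\varpi$, and $\Pi t=(\tau t)\Pi$ for diagonal $t$.
For a perfectoid space $S$ over $\bfC$,
let $Y_S/\varphi^{\bZ}$ be the Fargues--Fontaine curve for $K$ of the tilt of $S$,
and let $B$ be the ring of functions on $Y_S$.
The untilt $S$ is a divisor on $Y_S$ and on the curve, called the leg.
For $a\in\bZ$, let $\cE_a$ be the bundle whose sections are
the column vectors $y$ with $\varphi(y)=\Pi^ay$.
It is semi-stable of rank $n$ and degree $a$,
so its isomorphism class does not depend on $\varpi$.

We fix $a$ and $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$ with $d=\sum\mu_i>0$.
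Every dominant cocharacter has this form up to a central one.
Put $b=a+d$, $G=\Aut\cE_a$ and $J=\Aut\cE_b$.
Every inner form of $\GL_n(K)$ occurs as $G$.
We always work in one of the following cases.
\begin{itemize}
\item[(A)] $\mu=(1^d,0^{n-d})$ with $0<d<n$. We put $m=\gcd(e,f)$.
\item[(B)] $K$ has characteristic $p$ and $n=N$. We put $m=1$.
\end{itemize}
Where the cases overlap, we get two different constructions.

Let $\cM(S)$ be the set of modifications $g\colon\cE_a\hookrightarrow\cE_b$
at the leg which are bounded by $\mu$.
Such a $g$ is a matrix in $M_n(B)$ with $\varphi(g)=\Pi^bg\Pi^{-a}$.

Consider the scheme over $\cO_\bfC$ whose $R$-points are the quotient modules of
$R[u^{\pm1}]^n$ that are locally free of rank $d$ over $R$.
In case (A), let $\Gr$ be the closed subscheme where $u$ acts as $1$, which is a Grassmannian.
In case (B), let $\Gr$ be the reduced closed subscheme
where $u-1$ is nilpotent of Jordan type at most $\mu$.
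It is the base change from $k$ of the affine Schubert variety $\Gr_\mu$.
In both cases the relative dimension is $D=\sum(n+1-2i)\mu_i$.
The period map $g\mapsto\coker g$ makes $\cM$ a $G$-torsor over an open subspace of $\Gr_\eta$
(\cite[III.4]{FS}, \cite[Lectures 23, 24]{SW}).
Hence $\cM_U=\cM/U$ is a rigid space, \'etale over $\Gr_\eta$.
Let $\IC$ be the pullback of the intersection complex,
normalized to be $\Ql$ on the smooth locus.
We fix a square root of $q$ in $\Ql$ and put
\[
 \bfH^i=\varinjlim_UH^i_{\mathrm c}(\cM_U,\IC)(D/2).
\]

\subsection{Group action}
Let the Artin map $\Art_K$ send uniformizers to geometric Frobenius elements.
For $\sigma\in W_K$, define $n_\sigma$ by $\Art_K^{-1}(\sigma)\in\varpi^{n_\sigma}\cO_K^\times$.
The group $G\times J\times W_K$ acts on $\cM$ from the right. On $\bfC$-points, the action is
\[
 g\cdot(\gamma,j,\sigma)=j^{-1}\,\varphi^{-n_\sigma}(\sigma^{-1}g)\,\gamma .
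\]
In particular, $\mathbf g_\sigma=(\Pi^{-an_\sigma},\Pi^{-bn_\sigma},\sigma)$
acts by $g\mapsto\sigma^{-1}g$.
For $a=0$ and $d=1$, these are the conventions of \cite{IT2}.

The determinant maps $\cM$ to the $K^\times$-torsor $\cT$ of the homomorphisms
$\det\cE_a\to\det\cE_b$ whose divisor is $d$ times the leg.
By Lubin--Tate theory, $(\gamma,j,\sigma)$ acts on $\cT$ through
\[
 \nu(\gamma,j,\sigma)=\Nrd(\gamma)\Nrd(j)^{-1}\Art_K^{-1}(\sigma)^{-d}.
\]

An element of $\End\cE_a\subset M_n(\breve K)$ is a sum
$\gamma=\sum_{i\gg-\infty}[\gamma_i]\Pi^i$,
where the $\gamma_i$ are diagonal matrices over $\kac$ with $\gamma_i^q=\tau^a\gamma_i$.
The sums over $i\geq0$ form a minimal hereditary order $\fA$. Put
\[
 I=\fA^\times,\qquad I^1=1+\Pi\fA,\qquad
 T=\{t\in((\kac)^\times)^n\mid t^q=\tau^at\}.
\]
Then $I=T\ltimes I^1$, and the normalizer of $\fA$ in $G$ is $\Pi^{\bZ}I$.
We have a surjective homomorphism
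\[
 h\colon I^1\to k;\quad \gamma\mapsto\tr\gamma_1=\ol{\Trd(\Pi^{-1}(\gamma-1))}.
\]
Put $h_m=\Tr_{k/\bF_{p^m}}\circ h$. From now on, $U$ denotes the kernel of $h_m$.
We define $I_J$, $I_J^1$, $T_J$ and the maps $h$, $h_m$ on $I_J^1$ in the same way.

\subsection{Coordinates}
Let $\bfC'$ be a complete algebraically closed extension of $\bfC$.
Every $g\in\Hom(\cE_a,\cE_b)$ over $\bfC'$ has a unique expansion
\begin{equation}\label{eq:exp}
 g=\sum_{i\in\bZ}[g_i]\Pi^i,\qquad g_{i+d}^q=\tau^bg_i,
\end{equation}
with diagonal matrices $g_i$ over the maximal ideal of $\cO_{\bfC'^\flat}$,
and $g_1,\dots,g_d$ are arbitrary.
In characteristic $p$ this is clear, because $B$ consists of Laurent series in $\varpi$.
In case (A), the entries of $g$ lie in $B^{\varphi^n=\varpi^d}$.
Since $d\leq n$, each element of this space is uniquely a sum $\sum[x_i]\varpi^i$
with topologically nilpotent $x_i$ such that $x_{i+d}^{q^n}=x_i$ (\cite[\S\S4.2--4.4]{FF}).

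Choose $s^\flat,c_0\in\bfC^\flat$ such that $s=(s^\flat)^\sharp$ is an $n$-th root of $\varpi$
and $c_0^{q-1}=(s^\flat)^{qd}$. Thus $v(s)=1$.
The function $u=\varpi/[s^\flat]^n$ on $Y_S$ equals $1$ on the leg.
We conjugate all matrices by $\mathrm{diag}([s^\flat]^x)_{1\leq x\leq n}$,
and we use the new basis to define the period map.
Then $\Pi=[s^\flat]X$, where $X$ is the matrix $\Pi$ with $u$ in place of $\varpi$. We put
\[
 A_i=\bigl(g_i(s^\flat)^i/c_0\bigr)^\sharp,\qquad
 A(g)=\sum_{i\in\bZ}A_iX^i\in M_n(\bfC'\langle u^{\pm1}\rangle).
\]
By \eqref{eq:exp}, we have
\begin{equation}\label{eq:rec}
 A_{i+d}^q=s^{(q-1)i}\,\tau^bA_i .
\end{equation}
The value of $g$ on the leg is $c_0^\sharp A(g)|_{u=1}$.
In characteristic $p$, the series $c_0A(g)$ is just the restriction of $g$ to the circle $|u|=1$.

In general, the elements of $B$ of norm at most $1$ on this circle
are limits of sums $\sum[x_i]u^i$ with integral $x_i$.
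The maps $[\,\cdot\,]$ and $\sharp$ are multiplicative, and additive modulo $\varpi$.
So $[x]\mapsto x^\sharp$ defines a ring homomorphism
from these elements to $(\cO_{\bfC'}/s^n)[u^{\pm1}]$.
Writing $\gamma^\sharp=\sum[\gamma_i]s^iX^i$ for $\gamma\in G$, and likewise for $J$, we obtain
\begin{equation}\label{eq:app}
\begin{split}
 A(g+g')&\equiv A(g)+A(g')\modge n+\min\{v(A(g)),v(A(g'))\},\\
 A(jg\gamma)&\equiv j^\sharp A(g)\gamma^\sharp\modge n+v(j^\sharp)+v(A(g))+v(\gamma^\sharp).
\end{split}
\end{equation}
For the same reason, if $A(g)$ is integral and $\det\ol{A(g)}\neq0$,
then $\det g$ has norm $|c_0|^n$ on the circle.

\section{An Artin--Schreier equation}\label{sec:eq}
\subsection{Difference operators}
The $R$-module $R[u^{\pm1}]^n$ has a basis $(e_x)_{x\in\bZ}$,
extending the standard vectors, with $Xe_x=e_{x-1}$.
Let $A=\sum_{i=0}^dA_iX^i$, where the $A_i$ are diagonal and $A_0,A_d$ are invertible.
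Then $Ae_x$ is a combination of $e_{x-d},\dots,e_x$ whose extreme coefficients are units.
Hence $A$ is injective, and any $d$ consecutive $e_x$ form a basis of $\coker A$.
Conversely, a quotient with the latter property is the cokernel of such an $A$,
which is unique up to right multiplication by an invertible diagonal matrix.

Let $\Gr^\circ\subset\Gr$ be the open subscheme defined by this property.
Let $\cZ$ be the scheme of those $A$ as above for which
\[
 \coker A\in\Gr,\qquad A_d^q=\tau^bA_0 .
\]
The map $t\mapsto t^q/\tau^at$ is an isogeny of the diagonal torus of degree prime to $p$.
Therefore $\cZ\to\Gr^\circ$ is a finite \'etale torsor under $T$, which acts by $A\mapsto At$. We put
\[
 \Phi(A)=\tr(A_1/A_0).
\]

\subsection{A large affinoid}
Let $\cB$ be the affinoid perfectoid space with coordinates $g_1,\dots,g_d$
defined by the conditions that $A_1,\dots,A_d$ are integral and $A_d$ is a unit.
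By \eqref{eq:exp}, it injects into $\Hom(\cE_a,\cE_b)$.
By \eqref{eq:rec}, $A_0$ is a unit on $\cB$, and
\begin{equation}\label{eq:est}
 v(A_{-i})\geq(q-1)i,\qquad v(A_{d+i})\geq(1-q^{-1})i\qquad(i\geq1).
\end{equation}
So at an $(R,R^+)$-point of $\cB$, the series $A=A(g)$ is congruent to
$\sum_{i=0}^dA_iX^i$ modulo $s^{1/2}$.
By completeness, its cokernel on $R^+\langle u^{\pm1}\rangle^n$
is free over $R^+$ on any $d$ consecutive $e_x$.

Let $\cA\subset\cB$ be the Zariski closed subspace where $\coker A\in\Gr$.
At a point of $\cA$, $\det g$ is a non-zero section of a line bundle of degree $d$
which vanishes to order at least $d$ on the leg.
Hence $g\in\cM$, and its period is $\coker A$.
By Hensel's lemma, there is a unique $A'\in\cZ(R^+)$ with
\[
 \coker A'=\coker A,\qquad A'\equiv A\modg0 .
\]
This defines a morphism $\pr\colon\cA\to\cZ_\eta$.

\begin{prop}\label{prop:torsor}
\begin{enumerate}
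\item The subspace $\cA\subset\cM$ is stable under $I\times I_J$.
If $\gamma\in G$ sends some point of $\cA$ into $\cA$, then $\gamma\in I$.
The same holds for $J$.
\item The subspace $\cA$ is open in $\cM$, and $\pr$ is an $I^1$-torsor.
\end{enumerate}
\end{prop}
\begin{proof}
The stability follows from \eqref{eq:app}.
The reduction of $A(g)$ is not a zero divisor for $g\in\cA$.
So $g\gamma\in\cA$ implies $v(\gamma^\sharp)=0$ by \eqref{eq:app}.
The same applies to $\gamma^{-1}$ and to $J$. This proves (1).

Next we show that $\pr$ is surjective on geometric points.
Let $A'\in\cZ(\bfC'^+)$, where $\bfC'^+\subset\bfC'$ is an open bounded valuation subring.
Let $\cE'\subset\cE_b$ be the modification given by $\coker A'$,
and put $\Lambda=\Hom(\cE_a,\cE')$.
The bundle $\cE_a^\vee\otimes\cE'$ has rank $n^2$ and degree $0$.
By the classification of bundles \cite{FF}, it is trivial or has a summand of positive slope.
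In either case $\dim_K\Lambda\geq n^2$.

Let $0\neq g\in\Lambda$ and $l=v(A(g))$.
The series $A(g)$ is a right multiple of $A'$, and $\coker A'$ is torsion free.
So the reduction of $A(g)$, after rescaling to valuation $0$,
is $\ol{A'}E$ for a Laurent polynomial $E\neq0$ in $X$.
Let $i_0\leq i_1$ be the extreme degrees of $E$.
Then $v(A_{i_0})=v(A_{i_1+d})=l$. Now \eqref{eq:rec} for $i=i_0$ and $i=i_1$ gives
\[
 ql\leq(q-1)i_0+l,\qquad ql\geq(q-1)i_1+l .
\]
Hence $i_0=i_1=l$.
Thus $l$ is an integer, and the reduction of $s^{-l}A(g)$ is $\ol{A'}tX^l$ with $t$ diagonal.
By \eqref{eq:rec} for $i=l$, we have $t^q=\tau^at$.
This equation has $q^n$ solutions.

Put $\Lambda^l=\{g\in\Lambda\mid v(A(g))\geq l\}$.
By \eqref{eq:app}, the map $g\mapsto t$ embeds $\Lambda^l/\Lambda^{l+1}$ in the group of solutions.
On the other hand, $\Lambda^0/\Lambda^n=\Lambda^0/\varpi\Lambda^0$ has at least $q^{n^2}$ elements.
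So these embeddings are bijective.
Taking $l=0$ and $t=1$, we find $g\in\Lambda$ with $A(g)\equiv A'\modg0$.
It is a $(\bfC',\bfC'^+)$-point of $\cB$.
The surjection $\coker A(g)\to\coker A'$ is an isomorphism, as both are free of rank $d$.
Hence $g\in\cA$ and $\pr(g)=A'$.

By (1), the geometric fibers of $\cA\to\Gr^\circ_\eta$ are now exactly the $I$-orbits.
This map is a v-cover, and $\cM_I\to\Gr_\eta$ is \'etale.
So $\cA\to\cM_I$ descends to a section $\Gr^\circ_\eta\to\cM_I$, which is an open immersion.
The inverse image of the section in $\cM$ is an $I$-torsor over $\Gr^\circ_\eta$.
The map from $\cA$ to this torsor is quasi-compact, quasi-separated
and bijective on geometric points, hence an isomorphism (\cite[Lemma 12.5]{Sch}).
Finally, $\pr$ is equivariant for $I\to T$, which gives (2).
\end{proof}

\subsection{The equation}
We define a function on $\cA$ by
\[
 z=s^{-1}\tr(A_{d+1}/A_d).
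\]
It satisfies $v(z)\geq-1/q$ by \eqref{eq:est}.

\begin{prop}\label{prop:AS}
\begin{enumerate}
\item For $\gamma\in I^1$, we have $z(g\gamma)\equiv z(g)+h(\gamma)\modg0$.
If $\ol{A_0}$ is scalar and $j\in I^1_J$, then $z(jg)\equiv z(g)+h(j)\modg0$.
\item Over the residue class of a point of $\cZ(\kac)$,
the function $z^q-z-\Phi(A')/s$ is congruent to a constant in $\cO_\bfC$
modulo functions of positive valuation.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:app}, $A(g\gamma)\equiv A(g)(1+s[\gamma_1]X)\modge2$.
So $A_{d+1}$ changes by $sA_d\tau^d[\gamma_1]$ modulo $s^2$,
and $A_d$ is unchanged modulo $s$.
For $j$, the change of $A_{d+1}$ is $s[j_1]\tau A_d$.
Since $v(A_{d+1})>0$, we get (1).

For (2), consider the set of $\bfC'$-points of $\cA$ over the residue class.
Let $\cR$ be the ring of $\cO_{\bfC'}$-valued functions on this set whose reduction is constant.
A function lies in $\cR$ if its $q$-th power does.
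All $A_i$ and $A_i'$ have entries in $\cR$.
By \eqref{eq:rec}, $A_{d+1}$ has entries in $s^{1/2}\cR$,
and $A_i$ has entries in $s\cR$ if $i<0$ or $i>d+1$.

As the cokernels agree, $A=A'E$ for an integral series $E=\sum E_iX^i$ with $E\equiv1\modg0$.
Modulo any power of $s$, we may compute $E=A'^{-1}A$
by expanding $A'^{-1}$ either in $X$ or in $X^{-1}$.
The first expansion expresses $E_i$ by the $A_l$ with $l\leq i$,
and the second by the $A_l$ with $l\geq d+i$.
Hence $E_1$ has entries in $s^{1/2}\cR$, and $E_i$ has entries in $s\cR$ for $i\neq0,1$.
Modulo $s\cR$, we obtain
\begin{align*}
 A_0&\equiv A'_0E_0,& A_d&\equiv A'_d\tau^dE_0+A'_{d-1}\tau^{d-1}E_1,\\
 A_1&\equiv A'_1\tau E_0+A'_0E_1,& A_{d+1}&\equiv A'_d\tau^dE_1 .
\end{align*}
Both $A$ and $A'$ satisfy $A_d^q=\tau^bA_0$, and $p$ and $E_1^q$ vanish modulo $s\cR$.
So $\epsilon=E_0-1$ satisfies $\epsilon^q\equiv\tau^a\epsilon$.
Since $v(\epsilon)>0$, this forces $v(\epsilon)\geq1$, and then $\epsilon\equiv0$.
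It follows that
\[
 A_1/A_0\equiv A'_1/A'_0+E_1,\qquad A_{d+1}/A_d\equiv\tau^dE_1\pmod{s\cR}.
\]
Taking traces, we see that $s^{-1}\tr(A_1/A_0)-z-\Phi(A')/s\in\cR$.
Finally, \eqref{eq:rec} gives $z^q\equiv s^{-1}\tr(A_1/A_0)\modg0$.
\end{proof}

\begin{cor}\label{cor:cover}
Let $\cD\subset\cZ_\eta$ be an affinoid in the residue class of a $\kac$-point,
with a formal model $\Spf R$. Suppose that
\begin{equation}\label{eq:good}
 \Phi/s\equiv\mathrm{const}+\xi^{p^m}-\xi+F\modg0
\end{equation}
on $\cD$, where $F\in R$ and $\xi$ is a function with $v(\xi)\geq-p^{-m}$.
Then $\pr^{-1}(\cD)/U\subset\cM_U$ is the generic fiber of $\Spf R[Z]/(Z^{p^m}-Z-F)$, and
\begin{equation}\label{eq:Z}
 Z\equiv\sum_{0\leq i<f/m}z^{p^{im}}-\xi+\mathrm{const}\modg0 .
\end{equation}
\end{cor}
\begin{proof}
All the powers below have valuation at least $-1$, and $v(p)\geq2$.
So taking these powers is additive modulo terms of positive valuation.
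In particular, $z_m=\sum_{i<f/m}z^{p^{im}}$ satisfies $z_m^{p^m}-z_m\equiv z^q-z$.
By Proposition \ref{prop:AS} (2), there is a constant $\xi_0$ such that
$z'=z_m-\xi-\xi_0$ satisfies $z'^{p^m}-z'\equiv F\modg0$.
Then $z'$ is integral.
By Hensel's lemma, there is a unique function $Z\equiv z'$ on $\pr^{-1}(\cD)$ with $Z^{p^m}-Z=F$.
This equation defines a finite \'etale $\bF_{p^m}$-torsor over $\Spf R$.
By Proposition \ref{prop:AS} (1), $\gamma\in I^1$ adds $h_m(\gamma)$ to $\ol Z$.
Hence $Z$ defines a morphism of $\bF_{p^m}$-torsors over $\cD$, which is an isomorphism.
\end{proof}

\section{Reduction of affinoids}\label{sec:red}
In each case we define a finite disjoint union $\cD\subset\cZ_\eta$ of rational subsets, and put
\[
 \cX_\infty=\pr^{-1}(\cD)\subset\cM,\qquad \cX=\cX_\infty/U\subset\cM_U .
\]

\subsection{The critical locus}
In this subsection and the next, we are in case (A).
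For an operator $P=1+A_1X+\dots+A_dX^d$ with $A_d$ invertible, put
\[
 P_x(Y)=Y^d+A_1(x)Y^{d-1}+\dots+A_d(x).
\]
Let $C_x$ be its companion matrix.
On the standard basis $\epsilon_1,\dots,\epsilon_d$ it is given by
$C_x\epsilon_i=-A_i(x)\epsilon_1+\epsilon_{i+1}$, with $\epsilon_{d+1}=0$.
The element $u$ acts as $1$ on $\coker P$ if and only if $u-1$ is a right multiple of $P$.
As $u$ is central, this holds if and only if $u-1$ is a left multiple of $P$.
This means that all solutions of the recurrence $\sum_iA_i(x)y(x+i)=0$ have period $n$, that is,
\begin{equation}\label{eq:prod}
 C_1C_2\cdots C_n=1 .
\end{equation}
Let $\cY$ be the scheme defined by \eqref{eq:prod}; it is defined over $\bZ$.
The map $\cZ\to\cY$, $A\mapsto A_0^{-1}A$, is finite \'etale,
and $\Phi=-\sum_x\tr C_x$ is a function on $\cY$.
Let $\cI$ be the ideal of the closed subscheme $P_1=\dots=P_n$ of $\cY$.
This subscheme parametrizes the monic divisors of $Y^n-1$ of degree $d$.

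\begin{lem}\label{lem:crit}
\begin{enumerate}
\item The scheme $\cY$ is smooth of relative dimension $d(n-d)$.
\item The relative critical scheme of $\Phi$ is defined by $\cI$.
\item We have $\Phi\equiv-\tr\bigl((n-1)C_1+C_1^{1-n}\bigr)\pmod{\cI^2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a point of $\cY$ over a ring.
Put $M_x=C_1\cdots C_{x-1}$ and $y_x=M_x\epsilon_1$. These have period $n$ in $x$.
The formula for $C_x$ shows that $y_x,\dots,y_{x+d-1}$ is a basis for each $x$, and that
\begin{equation}\label{eq:yrel}
 y_{x+1}+\sum_{i=1}^dA_i(x+1-i)\,y_{x+1-i}=0 .
\end{equation}
A variation of $C_x$ has the form $\epsilon_1\alpha$ for a row vector $\alpha$.
It changes the product \eqref{eq:prod} by $y_x\alpha M_{x+1}^{-1}$.
These matrices span all $d\times d$ matrices, which proves (1).

The point is critical if and only if there is a matrix $\Theta$ with
$\alpha\epsilon_1=\tr(\Theta y_x\alpha M_{x+1}^{-1})$ for all $x$ and $\alpha$.
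This says that $\Theta y_x=y_{x+1}$ for all $x$.
Applying $\Theta$ to \eqref{eq:yrel} and comparing with the relation for $x+1$,
we find that every $A_i$ is scalar.
Conversely, if they are scalar, we can take $\Theta=C_1$. This proves (2).

Write $C=C_1$ and $C_x=C+N_x$. Modulo $\cI^2$, equation \eqref{eq:prod} reads
$C^n+\sum_xC^{x-1}N_xC^{n-x}\equiv1$.
Multiplying by $C^{1-n}$ and taking traces, we get
$\sum_x\tr N_x\equiv\tr(C^{1-n}-C)$. This proves (3).
\end{proof}

\subsection{Minuscule cocharacters}
Over $\kac$, we have $Y^n-1=\prod_{\zeta\in\mu_{n'}}(Y-\zeta)^N$.
So the critical points of $\Phi$ in $\cY(\kac)$ are the polynomials $\prod(Y-\zeta)^{d_\zeta}$,
where $\bfd=(d_\zeta)$ satisfies $0\leq d_\zeta\leq N$ and $\sum d_\zeta=d$.
On the residue class of such a point,
we have a factorization $P_1=\prod P_\zeta$ with $\ol{P_\zeta}=(Y-\zeta)^{d_\zeta}$.
If $d_\zeta\leq N/2$, we put $R_\zeta=P_\zeta$ and $\varepsilon_\zeta=1$.
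Otherwise, let $R_\zeta$ be the quotient in the Euclidean division of $(Y-\zeta)^N$ by $P_\zeta$,
and put $\varepsilon_\zeta=-1$.
The degree of $R_\zeta$ is $\delta_\zeta=\min(d_\zeta,N-d_\zeta)$.

Put $\eta_\zeta=s/(n'\zeta)$.
Following \cite[\S2.1]{IT2}, we choose $\theta_\zeta\in\bfC$ with
\begin{equation}\label{eq:theta}
 \theta_\zeta^{N^2}+\eta_\zeta^{N-1}(\theta_\zeta+1)=0 .
\end{equation}
We also choose $\lambda_\zeta$ with $\lambda_\zeta^{N+1}=\eta_\zeta$. Then
\[
 v(\theta_\zeta)=\frac{N-1}{N^2}<v(\lambda_\zeta)=\frac1{N+1}.
\]
Let $\Delta_\zeta$ be the disc $\{\zeta(1+\theta_\zeta+\lambda_\zeta y)\mid v(y)\geq0\}$.
We define $\cD_\bfd$ in the residue class of $\bfd$ by the conditions
\[
 v(\cI)\geq1/2,\qquad\text{the roots of $R_\zeta$ lie in $\Delta_\zeta$ for every $\zeta$}.
\]
Let $\cD\subset\cZ_\eta$ be the locus over $\coprod_\bfd\cD_\bfd$ where $\ol{A_0}$ is scalar.
The equation $A_d^q=\tau^bA_0$ leaves $q-1$ choices for this scalar.
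So $\cD$ consists of $q-1$ copies of each $\cD_\bfd$.

\begin{thm}\label{thm:redA}
Each $\cD_\bfd$ is a closed polydisc.
The affinoid $\cX$ has a smooth formal model $\fX$,
whose special fiber is the disjoint union over $\bfd$ of $q-1$ copies of
\[
 z^{p^m}-z=\sum_\zeta S_{\delta_\zeta}(y_{\zeta,1},\dots,y_{\zeta,\delta_\zeta})+Q
 \quad\text{in }\bA^{D+1}_{\kac}.
\]
Here $Q$ is a quadratic form in $D-\sum\delta_\zeta$ further variables,
whose polar bilinear form is non-degenerate.
\end{thm}
\begin{proof}
We first choose coordinates.
Write $R_\zeta=\sum_ir_{\zeta,i}(Y-\zeta)^{\delta_\zeta-i}$ with $r_{\zeta,0}=1$,
and give $r_{\zeta,i}$ the weight $i$.
Over $\kac$, the critical scheme at $\bfd$ is the spectrum of $\kac[[r_{\zeta,i}]]/\fa$,
where $\fa$ is generated by the coefficients of the remainders of $(Y-\zeta)^N$ modulo $R_\zeta$.
These generators are homogeneous of weight at least $N-\delta_\zeta+1>\delta_\zeta$,
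so they have no linear terms.
Hence the completed local ring of $\cY$ over $\cO_{\breve K}$ has the form
$\cO_{\breve K}[[r_{\zeta,i},w_l]]$, where
\[
 \cI\equiv(w_l)+\fa\pmod\varpi .
\]
By Lemma \ref{lem:crit} (2), the radical of the Hessian of $\Phi$ over $\kac$ is $\{w_l=0\}$.
So the Hessian is non-degenerate on $\{r_{\zeta,i}=0\}$.

Write the roots of $R_\zeta$ as $\zeta(1+\theta_\zeta+\lambda_\zeta y)$,
and let $y_{\zeta,i}$ be the elementary symmetric functions of the $y$'s.
They are affine coordinates on the space of the $r_{\zeta,i}$,
and the roots lie in $\Delta_\zeta$ if and only if all $y_{\zeta,i}$ are integral.
In that case the generators of $\fa$ have valuation at least
\[
 \Bigl(\frac N2+1\Bigr)\frac{N-1}{N^2}=\frac12+\frac{N-2}{2N^2}.
\]
Therefore $\cD_\bfd$ is the unit polydisc in the $y_{\zeta,i}$ and the $w'_l=w_l/s^{1/2}$.
Moreover, the generators of $\fa$ divided by $s^{1/2}$ have constant reduction on $\cD_\bfd$.
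For $N>2$ the reduction is zero.
For $N=2$ the generators are the $r_{\zeta,1}^2$,
and $r_{\zeta,1}^2\equiv\zeta^2\theta_\zeta^2\modg1/2$.

Put $\phi(Y)=Y-Y^{1-n}$.
By Lemma \ref{lem:crit} (3), $\Phi$ is congruent modulo $(\varpi)+\cI^2$
to the sum of the values of $\phi$ at the roots of $P_1$.
Modulo $p$, the expansion of $\phi$ at $\zeta$ is divisible by $(Y-\zeta)^N$.
If $\varepsilon_\zeta=-1$, then $P_\zeta R_\zeta\equiv(Y-\zeta)^N$ modulo $(\varpi)+\cI$.
By Newton's identities and $p\mid N$,
the sum of $(Y-\zeta)^i$ over the roots of $P_\zeta R_\zeta$
then lies in $(\varpi)+\cI^2$ for all $i\geq N$. Thus
\begin{equation}\label{eq:Phi}
 \Phi\equiv\sum_\zeta\varepsilon_\zeta\sum_{R_\zeta(Y)=0}\phi(Y)+\Psi\pmod\varpi,
 \qquad\Psi\in\bigl((w_l)+\fa\bigr)^2 .
\end{equation}
On $\cD_\bfd$, the function $\Psi/s$ is integral.
Its reduction is a polynomial of degree at most two in the $w'_l$ with constant coefficients.
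The polar form of its quadratic part $Q$ is the above non-degenerate Hessian.
After a translation of the $w'_l$, the reduction is $Q$ plus a constant.

Now let $Y=\zeta(1+t)$ with $t=\theta+\lambda y$ and $v(y)\geq0$, where we drop the index $\zeta$.
We have $\phi(Y)\equiv n'\zeta(1+t)t^N$ modulo $(p,t^{2N})$,
and $t^{2N}/s$ is integral with constant reduction.
Put $\beta=-(\theta/\lambda)^N$.
By \eqref{eq:theta}, $\beta^N\equiv(1+\theta)/\lambda\modg0$. Hence
\begin{align*}
 \phi(Y)/s&\equiv\mathrm{const}+\eta^{-1}(1+\theta+\lambda y)(\theta^N+\lambda^Ny^N)\\
 &\equiv\mathrm{const}+(\beta y)^N-\beta y+y^{N+1}\modg0 .
\end{align*}
We sum this over the roots of the $R_\zeta$.
By \eqref{eq:Phi}, we obtain \eqref{eq:good} with
\begin{equation}\label{eq:xiA}
 \xi=\sum_{\delta_\zeta>0}\varepsilon_\zeta\sum_{0\leq i<e/m}(\beta_\zeta y_{\zeta,1})^{p^{im}},
 \qquad F=\sum_\zeta\varepsilon_\zeta S_{\delta_\zeta}+Q .
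\end{equation}
The signs in $F$ disappear after rescaling the variables,
since $S_\delta$ is weighted homogeneous.
The theorem follows from Corollary \ref{cor:cover}.
\end{proof}

\subsection{General cocharacters}\label{ssec:B}
In this subsection we are in case (B).
The functions $\binom xi$ for $0\leq i<N$ form a basis of the functions on $\bZ/N\bZ$.
We write a diagonal matrix as $w=\sum_{i=1}^N\kappa_i(w)\binom x{i-1}$,
and give $\kappa_i$ the weight $i$.
Since $\kappa_i(w)=((\tau-1)^{i-1}w)(0)$, we have
\begin{equation}\label{eq:kappa}
 \kappa_{p^i}(w)=\sum_{0\leq x<p^i}w(x).
\end{equation}

For $0\neq\lambda\in\fm$, put $\fO_\lambda=\bigoplus_{i<N}\cO_\bfC\,\lambda^i\binom xi$.
This is a ring, stable under $(\tau-1)/\lambda$.
Modulo $\lambda$, it becomes the truncated divided power algebra
with basis $x^{[i]}$ for $0\leq i<N$, and $(\tau-1)/\lambda$ becomes $d/dx$.
Let $\Gamma$ be this algebra over $\kac$.
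On $\Gamma$, we let $\kappa_i$ denote the coefficient of $x^{[i-1]}$.
If $c\in\fO_\lambda^\times$ has determinant $1$, then $\partial=(cX-1)/\lambda$ satisfies
\begin{equation}\label{eq:Ore}
 \partial w=(\tau w)\partial+(\tau w-w)/\lambda,\qquad\partial^N=(u-1)/\lambda^N .
\end{equation}
So the ring $\fO_\lambda[\partial]$ reduces to the ring $\Gamma[\partial]$
with $[\partial,w]=dw/dx$. We put
\[
 \cP=\sum_{i=0}^e\kappa_{p^i}^{\,p^{e-i}} .
\]
This polynomial is additive and homogeneous of weight $N$.

\begin{lem}\label{lem:norm}
For $w\in\Gamma$, we have $(\partial+w)^N=\partial^N+\cP(w)$.
As polynomials in $\kappa_1,\dots,\kappa_N$, we have
\[
 \det(1+w)=1+\cP+F_1+(\text{terms of weight}>N+1)
\]
for some $F_1$ which is homogeneous of weight $N+1$.
\end{lem}
\begin{proof}
Jacobson's formula says that $(\partial'+w)^p=\partial'^p+w^p+\partial'^{p-1}(w)$
if $\partial'$ acts as a derivation.
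We apply it successively to $\partial'=\partial^{p^i}$.
In a divided power algebra, the $p$-th power of an element is that of its constant term.
This gives the first formula, over any coefficient ring of characteristic $p$.

For the second, treat $\lambda$ as an indeterminate, take $c=1$,
and replace $\kappa_i$ by $\lambda^i\kappa_i$. We have
\[
 \bigl(\partial+\lambda^{-1}wX\bigr)^N=\lambda^{-N}\bigl((1+w)X-1\bigr)^N
 =\partial^N+u\,\lambda^{-N}\bigl(\det(1+w)-1\bigr).
\]
We reduce this modulo $\lambda$, where $X\equiv u\equiv1$, and use the first formula.
\end{proof}

We now fix $\lambda$ with $\lambda^{N+1}=s$ and write $\fO=\fO_\lambda$.
Let $\mathbf 1_i$ be the characteristic function of $\{0,\dots,p^i-1\}\subset\bZ/N\bZ$.
It lies in the image of $(\tau-1)^{p^i-1}$,
so it is a combination of the $\binom xl$ with $l\leq N-p^i$.
For $\rho\in\cO_\bfC$, put
\[
 c_\rho=\sum_{i=0}^es\,(\rho/s)^{p^{i-e}}\,\mathbf 1_i .
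\]
The term for $i=e$ is $\rho$, and the other terms lie in $\fm\fO$.
The determinant of $c_\rho$ is a monic polynomial in $\rho^{1/N}$ with reduction $\rho^N$.
So we can choose $\rho\in1+\fm$ with $\det c_\rho=1$.
We put $c=c_\rho\in1+\fm\fO$ and $\partial=(cX-1)/\lambda$.

The module $\cO_\bfC[\partial]e_0\simeq\cO_\bfC[\partial]$ is free of rank $N$ over $\cO_\bfC[\partial^N]$.
It is stable under $\fO$, which does not raise the degree.
Modulo $\lambda$, the element $x^{[i]}$ sends $\partial^l$ to $(-1)^i\binom li\partial^{l-i}$.
The quotients of this module on which $\partial^N$ is nilpotent of type at most $\mu$
form a second model of $\Gr_\bfC$, again isomorphic to $\Gr_\mu\otimes\cO_\bfC$.
Let $\Omega_\mu\subset\Gr_{\mu,\kac}$ be the open subset
where $1,\partial,\dots,\partial^{d-1}$ is a basis of the quotient.

\begin{lem}\label{lem:cell}
Let $R$ be a $\lambda$-adically complete $\cO_\bfC$-algebra.
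The map $L\mapsto\coker L$ is a bijection from the set of operators
\[
 L=\partial^d+L_1\partial^{d-1}+\dots+L_d,\qquad L_i\in\fO\otimes R,
\]
to the set of quotients of the $R[\partial^N]$-module $R[\partial]$
with basis $1,\dots,\partial^{d-1}$.
\end{lem}
\begin{proof}
The operator $L$ sends $\partial^l$ to a monic polynomial of degree $d+l$.
So its cokernel has the stated basis.
Conversely, let $M$ be such a quotient. Consider the map
\[
 \bigoplus_{i<d}\partial^i(\fO\otimes R)\to\Hom_{R[\partial^N]}(R[\partial],M)=M^N
\]
given by evaluation at $1,\dots,\partial^{N-1}$.
Modulo $\lambda$, it is block triangular with invertible diagonal blocks.
Hence it is bijective, and a unique monic $L$ maps to zero in $M^N$.
Then $\coker L\to M$ is a surjection of free modules of rank $d$.
\end{proof}

Thus $\Omega_\mu$ is a closed subvariety of the affine space
of monic operators of order $d$ in $\Gamma[\partial]$.
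The scaling of $\partial$ contracts it to the point $\partial^d$.
We define a function on it by
\begin{equation}\label{eq:F}
 F(L)=F_1(L_1)+\kappa_N(L_2),
\end{equation}
where $L_2=0$ if $d=1$.

\begin{lem}\label{lem:PF}
Let $L$ be as in Lemma \ref{lem:cell} with $R$ flat and reduced,
and assume that $\partial^N$ is nilpotent on $\coker L$.
Let $A=\sum A_iX^i$ be a left multiple of $\lambda^dL$ by an invertible diagonal matrix.
Define $y$ by $A_1/A_0=-c(d+y)$.
Then $y\in\lambda\fO\otimes R$, and $-\cP(y)/s$ is integral with reduction $F(\ol L)$.
\end{lem}
\begin{proof}
We may assume that $A=\sum_i\lambda^iL_i(cX-1)^{d-i}$, with $L_0=1$.
Define $w$ by $(1+w)^{-1}=\sum(-\lambda)^iL_i=(-1)^dA_0$.
Expanding, we find
\[
 w\equiv\lambda L_1+\lambda^2(L_1^2-L_2),\qquad
 y\equiv\lambda L_1+\lambda^2(L_1^2-2L_2)\pmod{\lambda^3\fO\otimes R}.
\]
The polynomial $\det A$ in $u$ has leading coefficient $\det A_d=1$, so it equals $(u-1)^d$.
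Its constant term gives $\det(1+w)=1$.
By Lemma \ref{lem:norm}, $-\cP(w)/s$ is integral with reduction $F_1(\ol L_1)$.
The element $\cP(w-y)/s$ is integral with reduction $\kappa_N(\ol L_2)$.
We add the two.
\end{proof}

Let $\Spf R$ be the formal completion of $\Omega_\mu\otimes\cO_\bfC$ in the second model,
and let $L$ be the universal operator over it.
Write $\lambda^dL=\sum B_iX^i$.
This operator reduces to $(X-1)^d$.
So the generic fiber of $\Spf R$ lies in a residue class of $\Gr^\circ_\eta$.
Let $\cD\subset\cZ_\eta$ be the locus over it where $\ol{A_0}$ is scalar.
It consists of $q-1$ copies of this generic fiber.

\begin{thm}\label{thm:redB}
The affinoid $\cX$ has a formal model $\fX$, finite \'etale over $\Spf R$,
whose special fiber consists of $q-1$ copies of the covering $z^p-z=F$ of $\Omega_\mu$.
\end{thm}
\begin{proof}
On a component of $\cD$, we have $A=\lambda^dLt$, where the diagonal matrix $t$ solves
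\[
 t=B_0^{-1}\,\tau^{-b}(B_d\,\tau^dt)^q
\]
and has scalar reduction $\alpha$.
Now $B_d\equiv1$ and $B_0\equiv(-1)^d$ modulo $\fm\fO\otimes R$.
Solving the equation by iteration, we see that $t\in\alpha+\fm\fO\otimes R$.
Hence $A=(\tau^dt)\lambda^dL'$, where $L'$ is monic and $\ol{L'}=\ol L$.
Let $y$ be as in Lemma \ref{lem:PF}. By \eqref{eq:kappa},
\[
 \Phi/s=\mathrm{const}-\tr(cy)/s=\mathrm{const}-\sum_{i=0}^e\xi_i,
 \qquad\xi_i=(\rho/s)^{p^{i-e}}\kappa_{p^i}(y).
\]
We have $\sum_i\xi_i^{p^{e-i}}=\rho\cP(y)/s$,
and each term of this sum has valuation at least $-v(\lambda)$.
By Lemma \ref{lem:PF}, we obtain \eqref{eq:good} with
\begin{equation}\label{eq:xiB}
 \xi=\sum_{i=0}^{e-1}\sum_{l=0}^{e-i-1}\xi_i^{p^l},\qquad v(\xi)\geq-v(\lambda)/p .
\end{equation}
The theorem follows from Corollary \ref{cor:cover}.
\end{proof}

\section{Group action on the reductions}\label{sec:act}
Let $H^0\subset G\times J\times W_K$ be the subgroup generated by
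\[
 \mu_{q-1}(K)I^1\times\mu_{q-1}(K)I^1_J\times1,\qquad(\Pi,\Pi,1),\qquad
 \mathbf g_\sigma\quad(\sigma\in W_K).
\]
Put $n_1=\gcd(n,p^m-1)$; it is $1$ in case (B).
For $\beta\in\mu_{n_1}$, there are $t_\beta\in T$ and $t'_\beta\in T_J$
on which $\tau$ acts as multiplication by $\beta$.
They are unique up to $\mu_{q-1}(K)$.
Let $H$ be generated by $H^0$ and the elements $(t_\beta,t'_\beta,1)$.
Then $H/H^0\simeq\mu_{n_1}$. Since
\begin{equation}\label{eq:beta}
 h_m(t_\beta^{-1}\gamma t_\beta)=\beta h_m(\gamma),
\end{equation}
the group $H$ normalizes $U$.

\begin{prop}\label{prop:act}
The group $H$ stabilizes $\cX_\infty$, and acts on $\cX$, $\fX$ and $\ol\fX$.
An element $(\gamma,j)\in I^1\times I^1_J$ acts on $\ol\fX$ by
$z\mapsto z+h_m(\gamma)-h_m(j)$, and fixes the other coordinates.
\end{prop}
\begin{proof}
The special fiber $\ol\fX$ is reduced, so $\fX$ is the formal spectrum
of the ring of power-bounded functions on $\cX$.
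Hence every automorphism of $\cX$ acts on it.
The groups $\mu_{q-1}(K)$ multiply $A$ by scalars and preserve $\cD$.
The action of $I^1$ was found in Corollary \ref{cor:cover}.

\smallskip\noindent\emph{Action of $I^1_J$.}
An element $j\in I^1_J$ does not change $\ol A$.
It acts on $\Gr$ through a matrix $1+\sum_{i\geq1}[j_i]s^iX^i$.
In case (A), it therefore does not change $A'$ modulo $s$.
So it preserves $\cD$, and it changes $y_{\zeta,i}$, $w'_l$ and $\beta_\zeta y_{\zeta,1}$
by terms of positive valuation.
In case (B), we have $s[j_i]\in\lambda^2\fO$ and $X\in\fO[\partial]$.
So $j$ acts on the second model, and acts trivially modulo $\lambda^2$.
In both cases, $j$ is trivial on the reduction of $\cD$,
and $j^*\xi\equiv\xi\modg0$ by \eqref{eq:xiA} and \eqref{eq:xiB}.
The formula follows from \eqref{eq:Z} and Proposition \ref{prop:AS} (1).

\smallskip\noindent\emph{Action of $(\Pi,\Pi,1)$ and $(t_\beta,t'_\beta,1)$.}
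The first element replaces $A_i$ by $\tau^{-1}A_i$.
In case (A), this changes $R_\zeta$ only by a multiple of $s^{1/2}$.
As $\delta_\zeta v(\lambda_\zeta)<1/2$, the roots stay in $\Delta_\zeta$.
In case (B), it replaces $c$ by $\tau^{-1}c\in c+\lambda\fO$.
But $\cD$ depends only on the class of $c$ modulo $\lambda\fO$.
Indeed, a second choice $c'$ in this class gives
$\partial'=(c'/c)\partial+(c'/c-1)/\lambda$,
and the monic operators in $\partial$ and in $\partial'$ agree up to right multiplication by units of $\fO$.
The element $(t_\beta,t'_\beta,1)$ multiplies the roots of $P_x$ by $\beta$.
Since $\beta^{N-1}=1$, the equations \eqref{eq:theta} for $\zeta$ and $\beta\zeta$ coincide.
We see below that $\Delta_\zeta$ does not depend on the chosen root,
so $\beta\Delta_\zeta=\Delta_{\beta\zeta}$.

\smallskip\noindent\emph{Action of the Weil group.}
As $\mathbf g_\sigma$ acts by $g\mapsto\sigma^{-1}g$,
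it suffices to show that $\cX_\infty$ is independent of our choices in $\bfC$ and $\bfC^\flat$.
A change of $c_0$ multiplies $A$ by an element of $\mu_{q-1}$.
Only the valuations of $\lambda_\zeta$ and $\lambda$ matter.

In case (A), let $\theta'$ be any root of \eqref{eq:theta} with $\eta_\zeta$
replaced by an element of $\eta_\zeta(1+s\cO_\bfC)$.
Then $t=\theta'-\theta_\zeta$ satisfies $t^{N^2}+\eta_\zeta^{N-1}t\equiv0\modge N$.
This forces $v(t)\geq1/(N+1)$, so $\theta'$ defines the same disc.
Next, replace $s$ by $\zeta_0\zeta_1s$ with $\zeta_0\in\mu_{n'}$ and $\zeta_1\in\mu_N(\bfC)$.
The roots of $P_x$ are multiplied by $\zeta_0\zeta_1$,
and the new $\eta_{\zeta_0\zeta}$ is $\zeta_1\eta_\zeta$.
As $v(\zeta_1-1)>1$, the conditions defining $\cX_\infty$ are unchanged.

In case (B), $s$ is unique.
Let $\rho+\epsilon$ be a second choice of $\rho$, so that $c$ is replaced by $c+c_\epsilon$.
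Suppose that $0<v(\epsilon)<v(\lambda)$.
Then $c_\epsilon$, and hence $c_\epsilon/c$, lies in $\epsilon(1+\fm\fO_\epsilon)$.
Lemma \ref{lem:norm} gives $\det(1+c_\epsilon/c)\in1+\epsilon^N(1+\fm)$,
which contradicts $\det(c+c_\epsilon)=1$.
So $v(\epsilon)\geq v(\lambda)$.
Then $c_\epsilon\in\lambda\fO$, and $\cD$ is unchanged.
\end{proof}

\begin{prop}\label{prop:stab}
In case (A), $H$ is the stabilizer of $\cX_\infty$.
\end{prop}
\begin{proof}
It suffices to consider a stabilizing element of the form $(\gamma,j,1)$.
By Proposition \ref{prop:torsor} (1) and the condition on $\ol{A_0}$,
the stabilizer of $\cX_\infty$ in $G$ is $\mu_{q-1}(K)I^1$.
So $\gamma$ normalizes this group, the ring $\cO_K+\Pi\fA$ spanned by it,
and the radical $\Pi\fA$ of that ring.
Hence $\gamma\in\Pi^{\bZ}I$, and likewise $j\in\Pi^{\bZ}I_J$.
The two exponents agree by \eqref{eq:app}.
So we may assume that $\gamma=t\in T$ and $j=t'\in T_J$.
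These act by $A\mapsto t'^{-1}At$, and so $t'/t$ is scalar.

Since $0<d<n$, there are $\bfd$ and $\zeta$ with $\delta_\zeta>0$.
On $\cD_\bfd$, the matrix $A'_1/A'_0$ is congruent modulo $s^{1/2}$ to the scalar
$\mathrm{const}-\sum\varepsilon_\zeta\zeta\lambda_\zeta y_{\zeta,1}$,
which has valuation less than $1/2$ at some point.
Our element multiplies this matrix by $\tau t/t$.
Hence $\tau t/t$ is a scalar $\beta$, and $\beta\in\mu_n(k)$.
Then $\beta\Delta_\zeta$ meets $\Delta_{\beta\zeta}$,
so $\theta_\zeta/\theta_{\beta\zeta}\equiv1\modg0$.
By \eqref{eq:theta}, $\beta^{N-1}=1$. Thus $\beta\in\mu_{n_1}$.
\end{proof}

\section{Artin--Schreier varieties}\label{sec:AS}
We put
\[
 V=\operatorname{Im}\bigl(\IH^D_{\mathrm c}(\ol\fX,\Ql)\to\IH^D(\ol\fX,\Ql)\bigr)(D/2).
\]
For a character $\psi$ of $\bF_{p^m}$,
let $V_\psi$ be the part on which the translations of $z$ act by $\psi$.
The quotient $\ol\fX/\bF_{p^m}$ is a disjoint union of cones of dimension $D$.
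So $V_\psi=0$ for trivial $\psi$ if $D>0$.
From now on $\psi$ is non-trivial.
Then $V_\psi$ is computed by the Artin--Schreier sheaf $\cL_\psi(F)$.

We call a polynomial $F$ on $\bA^l$ \emph{clean of rank $c$} if
$H^i_{\mathrm c}(\bA^l,\cL_\psi(F))\to H^i(\bA^l,\cL_\psi(F))$ is bijective for all $i$,
and these spaces vanish for $i\neq l$ and have dimension $c$ for $i=l$.
By the K\"unneth formula, a sum of clean polynomials in separate variables is clean,
and the ranks multiply.

\begin{lem}\label{lem:clean}
A quadratic form with non-degenerate polar form is clean of rank $1$.
The polynomial $S_\delta$ is clean of rank $\binom N\delta$.
\end{lem}
\begin{proof}
If $p\nmid i$, the sheaf $\cL_\psi(y^i)$ has Swan conductor $i$ at infinity,
so $y^i$ is clean of rank $i-1$.
The form $y_1y_2$ is clean of rank $1$,
since the two Fourier transforms agree and send the constant sheaf to a punctual one
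(\cite[1.2.2.2, 1.3.1.1]{Lau}).
A quadratic form as in the statement is a sum of forms $y_1y_2$ and, for odd $p$, possibly a square.

The pullback of $S_\delta$ under $\bA^\delta\to\bA^\delta/\mathfrak S_\delta=\bA^\delta$
is $\sum t_i^{N+1}$.
Both kinds of cohomology of $\cL_\psi(S_\delta)$ are the $\mathfrak S_\delta$-invariants
in those of the pullback.
By the sign rule in the K\"unneth formula, they equal
$\bigwedge^\delta H^1(\bA^1,\cL_\psi(t^{N+1}))$, placed in degree $\delta$.
\end{proof}

\begin{prop}\label{prop:dimA}
In case (A), we have $V=H^D_{\mathrm c}(\ol\fX,\Ql)(D/2)$ and $\dim V_\psi=(q-1)\binom nd$.
\end{prop}
\begin{proof}
This follows from Theorem \ref{thm:redA}, Lemma \ref{lem:clean}
and the identity $\sum_\bfd\prod_\zeta\binom N{d_\zeta}=\binom nd$.
\end{proof}

In case (B), we write $(d)$ for the cocharacter $(d,0,\dots,0)$.
By Lemma \ref{lem:norm}, $\Omega_{(1)}$ is defined by $\cP(L_1)=0$.
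It is an affine space with coordinates $\kappa_1,\dots,\kappa_{N-1}$.

\begin{lem}\label{lem:one}
The polynomial $F$ on $\Omega_{(1)}$ is clean of rank $N$.
\end{lem}
\begin{proof}
For $d=1$, the scheme $\cY$ is defined by $\det(1+w)=1$, and $\Phi=-\kappa_N(w)$.
At $w=0$ we use the formal coordinates $\kappa_1,\dots,\kappa_{N-1}$.
By Lemma \ref{lem:norm}, $\Phi$ is the sum of a $p$-th power, $F$,
and terms of weight greater than $N+1$.
So $\partial\Phi/\partial\kappa_i$ is $\partial F/\partial\kappa_i$,
which has weight $N+1-i$, plus terms of higher weight.
By Lemma \ref{lem:crit} (2), the $\partial\Phi/\partial\kappa_i$ generate the ideal
$(\kappa_2,\dots,\kappa_{N-1},\kappa_1^N)$.
This ideal is homogeneous, with one minimal generator in each weight $2,\dots,N$.
By triangularity, the $\partial F/\partial\kappa_i$ generate it too.

Hence $F$ is a non-zero multiple of $\kappa_1^{N+1}$ modulo $(\kappa_2,\dots,\kappa_{N-1})^2$,
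and it contains each monomial $\kappa_i\kappa_{N+1-i}$ with $2\leq i\leq N-1$.
The variables of weight greater than $(N+1)/2$ occur linearly in $F$.
For $2\leq i<(N+1)/2$, we take $\kappa'_i=\partial F/\partial\kappa_{N+1-i}$
as a coordinate in place of $\kappa_i$.
Then we absorb the remaining terms divisible by $\kappa'_i$ into $\kappa_{N+1-i}$.
After these triangular substitutions,
$F$ is a non-zero multiple of $\kappa_1^{N+1}$
plus a non-degenerate quadratic form in the other variables.
Now Lemma \ref{lem:clean} applies.
\end{proof}

In the next statement, $\mu$ runs through the partitions of $d$ with at most $N$ parts,
and we write $V_{\mu,\psi}$ for $V_\psi$.
Let $m_\mu>0$ be the multiplicity of $r_\mu$
in the $d$-th tensor power of the standard representation.

\begin{prop}\label{prop:dimB}
In case (B), we have
$\sum_\mu m_\mu\dim V_{\mu,\psi}\geq(q-1)\sum_\mu m_\mu\dim r_\mu$.
\end{prop}
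\begin{proof}
Let $\widetilde\Omega$ be the variety of chains
$\kac[\partial]=\Lambda_0\supset\dots\supset\Lambda_d$ of $\kac[\partial^N]$-modules
such that each $\Lambda_{i-1}/\Lambda_i$ is a line killed by $\partial^N$
and $\Lambda_0/\Lambda_d\in\Omega_{(d)}$.
It is open in an iterated $\mathbb P^{N-1}$-bundle.
By the geometric Satake equivalence \cite{MV},
the direct image of $\Ql[d(N-1)]$ under the proper map $\widetilde\Omega\to\Omega_{(d)}$
is the direct sum of the perverse intersection complexes of the $\Omega_\mu$,
with multiplicities $m_\mu$.
So the left hand side is $q-1$ times the rank of
\begin{equation}\label{eq:int}
 H^{d(N-1)}_{\mathrm c}(\widetilde\Omega,\cL_\psi(F))\to H^{d(N-1)}(\widetilde\Omega,\cL_\psi(F)).
\end{equation}

The formula $\Lambda_i=L^{(1)}\cdots L^{(i)}\Lambda_0$ defines an open immersion
$(\Omega_{(1)})^d\to\widetilde\Omega$. We claim that
\[
 F(L^{(1)}\cdots L^{(d)})=\sum_iF(L^{(i)}).
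\]
To see this, lift each $L^{(i)}$ to an $\cO_\bfC$-point of the second model,
and multiply it on the left by a diagonal matrix so that its constant term in $X$ is $1$.
The product of these operators has the form considered in Lemma \ref{lem:PF},
with $\ol L=L^{(1)}\cdots L^{(d)}$.
Its coefficient of $X$ is the sum of those of the factors, so $y$ is additive.
Since $\cP$ is additive, the claim follows.

By Lemma \ref{lem:one}, $F$ is therefore clean of rank $N^d$ on $(\Omega_{(1)})^d$.
The map $H_{\mathrm c}\to H$ for this open subset factors through \eqref{eq:int}.
So the rank of \eqref{eq:int} is at least $N^d=\sum m_\mu\dim r_\mu$.
\end{proof}

\section{Geometric realization}\label{sec:real}
\subsection{The correspondences}
We restore the index $r\in\mu_{q-1}(K)$, and fix a non-trivial character $\psi_0$ of $\bF_p$.
Form $\Pi$, $I^1$ and $h$ with the uniformizer $r\varpi$.
The simple supercuspidal representations of $G$ with invariant $r$ are the representations
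\[
 \pi_\chi=\cInd_{\Pi^{\bZ}\mu_{q-1}(K)I^1}^G\chi,
\]
where $\chi$ is a character extending $\psi_0\circ\Tr_{k/\bF_p}\circ h$.
We use the following facts from \cite{ITJL}.
These representations are irreducible and supercuspidal,
and the isomorphism class determines $(r,\chi)$.
The LJLC matches the simple supercuspidal representations of all inner forms, and preserves $r$.

By Frobenius reciprocity, an irreducible representation contains $\chi|_{I^1}$
if and only if it is simple supercuspidal with invariant $r$, and then the multiplicity is one.
These representations form a finite union of inertial classes.
For a smooth representation $M$ of $G$,
let $M[r]$ be the corresponding summand in the Bernstein decomposition.
For $\psi=\psi_0\circ\Tr_{\bF_{p^m}/\bF_p}(\beta\,\cdot\,)$ with $\beta\in\bF_{p^m}^\times$,
the character $\psi\circ h_m$ is attached in the above way to $\beta^{-1}\Pi$.
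By the Skolem--Noether theorem, it belongs to the invariant $r_\psi=\beta^{-n}r$.

For a simple supercuspidal $\pi$, let $\mathrm{JL}(\pi)$ be its transfer to $J$,
and let $\mathrm{LL}(\pi)$ be the Langlands parameter of its transfer to $\GL_n(K)$.
A superscript $\infty$ denotes the $J$-smooth vectors.

\begin{thm}[\cite{FS}, \cite{ALB}]\label{thm:known}
For a simple supercuspidal representation $\pi$ of $G$, we have
\[
 \bigoplus_i\Hom_G(\bfH^i,\pi)^\infty\simeq\mathrm{JL}(\pi)\boxtimes(r_\mu\circ\mathrm{LL}(\pi))
\]
as representations of $J\times W_K$.
\end{thm}

Through \cite[IX.3]{FS}, this is the Hecke eigenproperty of the sheaf
attached to an irreducible parameter in \cite[Theorem 1.2]{ALB}.
The compatibility with the LJLC is \cite[Theorem 6.6.1]{HKW} in characteristic zero,
and is proved in \cite{LH} in characteristic $p$.
The normalization is that of the Lubin--Tate case.

\subsection{Realization}
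The set $\det(\cA)\subset\cT$ lies in one $\cO_K^\times$-orbit.
Let $\cM^{(0)}\subset\cM$ be the inverse image of this orbit,
and let $\bfH^{(0)}\subset\bfH^D$ be its contribution.
Then $\bfH^D=\bigoplus_{i\in\bZ}\Pi^i\bfH^{(0)}$,
where $\Pi$ may be taken in $G$ or in $J$.
Let $\bfH^{(0)}_\psi$ be the part of $\bfH^{(0)}$ where $I^1\times I^1_J$ acts by the character
\[
 \tilde\psi(\gamma,j)=\psi\bigl(h_m(\gamma)-h_m(j)\bigr).
\]

\begin{prop}\label{prop:iso}
Extension by zero from $\cX_r$ induces an isomorphism $V_\psi\simeq\bfH^{(0)}_\psi$
of $H^0_r$-representations.
We have $\bfH^i[r_\psi]=0$ for $i\neq D$.
Every irreducible $G\times J$-subquotient of $\bfH^D[r_\psi]$ contains $\tilde\psi$.
\end{prop}
\begin{proof}
Let $\chi$ extend $\psi\circ h_m$ to $\Pi^{\bZ}\mu_{q-1}(K)I^1$.
The compact induction $\pi_\chi$ is admissible, so it equals the full induction.
Hence $\Hom_G(\bfH^D,\pi_\chi)$ is dual to the part of $\bfH^{(0)}$
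on which $\mu_{q-1}(K)I^1$ acts by $\chi$.
Put $J^0=\Nrd^{-1}(\cO_K^\times)\subset J$.
By Theorem \ref{thm:known}, this part is, as a $J^0$-representation,
a sum of at most $\dim r_\mu$ copies of $\mathrm{JL}(\pi_\chi)^\vee$.
Equality holds only if $\pi_\chi$ occurs in no other degree.
As $\bfH^D$ is compactly induced from $\bfH^{(0)}$ under $J$, this proves the last claim.
There are $q-1$ choices for $\chi$ on $\mu_{q-1}(K)$, so we also get
\begin{equation}\label{eq:upper}
 \dim\bfH^{(0)}_\psi\leq(q-1)\dim r_\mu .
\end{equation}

The formal scheme $\fX_r$ is the completion of a smooth scheme in case (A).
In case (B) it is the completion of $\ol\fX_r\otimes\cO_\bfC$,
and $\IC$ comes from the constant family $\Omega_\mu\otimes\cO_\bfC$.
In both cases, local acyclicity shows that the nearby cycle complex of $\IC$
is the intersection complex of $\ol\fX_r$ (\cite[Th.\ finitude]{Del}).
The comparison theorems \cite[\S\S3.5, 5.7]{Hub} give maps
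\[
 \IH^D_{\mathrm c}(\ol\fX_r,\Ql)\simeq H^D_{\mathrm c}(\cX_r,\IC)\to
 H^D_{\mathrm c}(\cM_{U_r},\IC)\to H^D(\cX_r,\IC)\simeq\IH^D(\ol\fX_r,\Ql),
\]
whose composite is the natural map (see also \cite[\S2]{Mie}).
They are $H_r$-equivariant.
By Proposition \ref{prop:act}, $V_\psi$ is thus a subquotient of $\bfH^{(0)}_\psi$.
So $\dim V_\psi\leq(q-1)\dim r_\mu$.

In case (A), equality holds by Proposition \ref{prop:dimA}.
In case (B), the inequality holds for every partition $\mu$ of $d$ with at most $N$ parts,
so Proposition \ref{prop:dimB} forces equality for each of them.
Therefore the subquotient is all of $\bfH^{(0)}_\psi$, and \eqref{eq:upper} is an equality.
This gives the first two claims.
\end{proof}

We now assume that $\mu$ is not central, and put
\[
 \bfV_r=\cInd_{H_r}^{G\times J\times W_K}V,\qquad
 \bfV=\bigoplus_{r\in\mu_{q-1}(K)/\mu_{p^m-1}(K)^n}\bfV_r .
\]

\begin{thm}\label{thm:real}
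The natural map $\bfV_r\to\bfH^D$ is an isomorphism onto
$\bigoplus_{r'\in r\mu_{p^m-1}(K)^n}\bfH^D[r']$.
Thus $\bfV$ is the simple supercuspidal part of $\bigoplus_i\bfH^i$.
If $\pi$ is a simple supercuspidal representation of $G$, then
\[
 \Hom_G(\bfV,\pi)^\infty\simeq\mathrm{JL}(\pi)\boxtimes(r_\mu\circ\mathrm{LL}(\pi))
\]
as representations of $J\times W_K$.
For every other irreducible smooth $\pi$, the left hand side is zero.
\end{thm}
\begin{proof}
By \eqref{eq:beta}, the group $H_r/H_r^0\simeq\mu_{n_1}$ permutes the $V_\psi$ freely.
The map $\psi\mapsto r_\psi$ identifies the set of orbits with $r\mu_{p^m-1}(K)^n$.
So it suffices to show that
\[
 \cInd_{H_r^0}^{G\times J\times W_K}V_\psi\to\bfH^D[r_\psi]
\]
is bijective.
The group $H_r^0$ surjects onto $W_K$.
So the source, as a $G\times J$-representation, is compactly induced from
the representation $\bigoplus_i\Pi^iV_\psi$ of
$\Pi^{\bZ}\mu_{q-1}(K)I^1\times\Pi^{\bZ}\mu_{q-1}(K)I^1_J$.
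This group is the whole intertwining set of $\tilde\psi$, by the multiplicity one statement above.
Hence the $\tilde\psi$-part of the source is $\bigoplus_i\Pi^iV_\psi$.
That of the target is $\bigoplus_i\Pi^i\bfH^{(0)}_\psi$.
By Proposition \ref{prop:iso}, the map is bijective on these parts.
Every irreducible subquotient of either side contains $\tilde\psi$,
so the kernel and the cokernel vanish.
The other claims follow from Proposition \ref{prop:iso} and Theorem \ref{thm:known}.
\end{proof}

\subsection{Infinite level and character twists}
Choose $t_0\in\det(\cX_{r,\infty})$.
Let $\cX_r^1$ be the part of $\cX_{r,\infty}$ where $\det\in\mu_{q-1}(K)t_0$,
and put $H^1_r=H_r\cap\nu^{-1}(\mu_{q-1}(K))$.
Since $\Nrd(U_r)=1+\varpi\cO_K$,
the map $\cX^1_r\to\cX_r$ is a torsor under $U_r\cap\ker\Nrd$.
In case (A), $H^1_r$ is the stabilizer of $\cX^1_r$.
Indeed, the proof of Proposition \ref{prop:stab} applies,
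because $I^1\cap\ker\Nrd$ also spans the ring $\cO_K+\Pi\fA$.

\begin{cor}\label{cor:twist}
The space $\cX^1_r$ is affinoid perfectoid.
It has a formal model with an action of $H^1_r$
whose special fiber is the perfection of $\ol\fX_r$.
If $H_r$ is replaced by $H^1_r$ in the definition of $\bfV$,
then the formula of Theorem \ref{thm:real} holds for all character twists
of simple supercuspidal representations, and no other $\pi$ occurs.
\end{cor}
\begin{proof}
The space $\cX^1_r$ is an intersection of open and closed subsets
of a finite disjoint union of rational subsets of $\cA$.
So it is affinoid perfectoid, say $\mathrm{Spa}(R,R^+)$.
As it surjects onto $\cX_r$,
the perfect ring $R^+/\fm R^+$ contains the perfection of $\cO(\ol\fX_r)$.
Let $R_0\subset R^+$ be the inverse image of this perfection.
Since $\fm^2=\fm$, we have $\fm R_0=\fm R^+$, so $\Spf R_0$ has the stated special fiber.
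Its generic fiber has the same rank one points as $\cX^1_r$ and maps to $\cX_r$.
By the valuative criterion for the pro-finite \'etale map $\cX^1_r\to\cX_r$, it equals $\cX^1_r$.

We have $H_r/H_r^1\simeq1+\varpi\cO_K$ through $\nu$. Hence
\[
 \cInd_{H^1_r}^{G\times J\times W_K}V\simeq\bigoplus_\omega\bfV_r\otimes(\omega\circ\nu),
\]
where $\omega$ runs through the smooth characters of $K^\times/\varpi^{\bZ}\mu_{q-1}(K)$.
A twist of a simple supercuspidal representation is uniquely of the form
$\pi\otimes(\omega\circ\Nrd)$ with $\pi$ simple supercuspidal,
because a non-trivial $\omega$ raises the depth.
The last claim follows from Theorem \ref{thm:real} and the formula for $\nu$.
\end{proof}

\end{document}
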